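\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof for the normalized $p$-Poisson problem]{A short proof of $C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that viscosity solutions of
$$-\Delta^N_p u=f \qquad \text{in}\quad \Om\subset\R^n$$
are of class $C^{1,\alpha}_{\loc}$ with a nearly optimal exponent, a result of Attouchi, Parviainen and Ruosteenoja. One compactness argument covers all $p>1$ and all $f\in L^q\cap C$ with $n<q\leq\infty$. The radius at which flatness improves is allowed to depend on the solution. As a result, we need neither a gradient estimate uniform in the slope nor separate iterations for small and large gradients.
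\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the interior regularity of viscosity solutions to
\begin{equation}\label{normpl}
-\Delta_p^{N}u=f \qquad \text{in}\quad \Om\subset \R^n,
\end{equation}
where $1<p<\infty$ and
\[
\Delta_p^{N}u:=\tr\big(A(Du)D^2u\big),\qquad A(\xi):=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.
\]
The equation describes the tug-of-war game with noise and running pay-off \cite{PS}. It is uniformly elliptic, so its solutions are H\"older continuous. H\"older continuity of the gradient is more delicate, because $A$ is discontinuous at the origin and the equation changes when an affine function is subtracted from $u$.

The exponent is limited by the case $f=0$. Let $\alpha_0=\alpha_0(p,n)$ be the supremum of those $\beta\in(0,1)$ for which every $p$-harmonic function in an open subset of $\R^n$ is of class $C^{1,\beta}_{\loc}$. It is classical that $\alpha_0>0$, see \cite{Ur,Uh,DB,Le}. We prove the following theorem.

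\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $n<q\leq\infty$, $f\in C(\Om)\cap L^q(\Om)$, and
\[
0<\alpha<\alpha_0,\qquad \alpha\leq 1-\frac nq.
\]
Then every viscosity solution $u$ of \eqref{normpl} belongs to $C^{1,\alpha}_{\loc}(\Om)$. If $\Om'\subset\subset\Om$ and $0<R\leq\dist(\Om',\partial\Om)$, then
\begin{equation}\label{mainest}
\begin{split}
R\norm{Du}_{L^\infty(\Om')}&+R^{1+\alpha}[Du]_{C^{0,\alpha}(\Om')}\\
&\leq C\left(\norm{u}_{L^\infty(\Om)}+R^{2-n/q}\norm{f}_{L^q(\Om)}\right),
\end{split}
\end{equation}
where $C=C(p,n,\alpha)$.
\end{theorem}

This contains all three main results of Attouchi, Parviainen and Ruosteenoja \cite[Theorems 1.1--1.3]{APR}; see Remark \ref{rem:APR}. For finite $q$ they assume $p>2$ and $q>\max(2,n,p/2)$. Banerjee and Munive \cite{BM} later obtained $C^{1,\alpha}$ estimates, with an unspecified $\alpha$, for all $p>1$ and $q>n$. The contribution of the present paper is the proof.

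As in \cite{Ca,IS,APR}, we subtract affine functions from solutions and pass to a limit. The limit is either a $p$-harmonic function minus an affine function, or a solution of a linear equation with constant coefficients. Each limit is therefore regular. However, to improve flatness at a radius fixed in advance, one needs a single estimate for all the limits, and the classical estimate for $p$-harmonic functions deteriorates as the subtracted slope grows. We ask only that flatness improve at \emph{some} radius in an interval $[\delta,1/2]$. This is enough for the iteration. If it fails for every $\delta$, then one limit function fails to be flat at \emph{every} radius, which contradicts the regularity of that function. No uniform estimate for the limits is needed, and the nearly optimal exponent comes out at once.

In \cite{APR} the estimate uniform in the slope is proved by the Ishii--Lions method, followed by De Giorgi's theorem for the differentiated equation. The case $q<\infty$ has a separate proof through weak solutions, regularization, nonlinear potential estimates and a uniqueness theorem. A further iteration then improves the exponent. Banerjee and Munive avoid the uniform estimate by separating a degenerate and a non-degenerate phase, each with its own approximation lemma and iteration. They treat the source term by solving auxiliary Dirichlet problems for Pucci operators. Their method also covers discontinuous $f$ and the borderline space $L(n,1)$, which we do not consider. Our proof replaces these steps by one compactness lemma and one iteration. Apart from the fact that $\alpha_0>0$, it quotes only the Krylov--Safonov estimate, the Aleksandrov--Bakelman--Pucci (ABP) maximum principle, and the equivalence of viscosity and weak solutions of $\Delta_pu=0$.

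The ingredients have precedents. A radius depending on the solution is used by Sobral and Teixeira \cite[Section 3]{ST} to turn qualitative smoothness into uniform estimates for compact families of uniformly elliptic fully nonlinear operators, and Lemmas \ref{flatle} and \ref{lemiter} below have the same structure as their argument. The observation here is that this device removes the difficulty with large slopes in \eqref{normpl}. The alternative between bounded and unbounded slopes is taken from \cite{IS,APR}. It also appears in recent work on the $p$-Poisson equation in divergence form \cite{Cp1,Cp2}, and in \cite{Cp2} the slope is encoded by a parameter in a compact set, as it is here. Absorbing the variation of $A$ into a first order term, as in \eqref{drift}, follows \cite{BM}. We then apply the maximum principle directly, without an auxiliary Dirichlet problem.

Section \ref{prel} contains the notation and the quoted results. Section \ref{sec:flat} gives the improvement of flatness and its iteration, and Section \ref{sec:grad} the proof of Theorem \ref{thm:main}. A standard characterization of $C^{1,\alpha}$ is proved in Appendix \ref{app}.

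\section{Preliminaries}\label{prel}

We fix $1<p<\infty$ and a bounded domain $\Om\subset\R^n$, and write $B_r=B_r(0)$. All source terms are continuous. The matrix $A(\xi)$ is continuous in $\xi\neq0$, satisfies $A(s\xi)=A(\xi)$ for $s\neq0$, and has its eigenvalues between $\lambda=\min(1,p-1)$ and $\Lambda=\max(1,p-1)$. The corresponding \emph{Pucci operators} are
\[
P^+(X):=\sup_{\lambda I\leq M\leq\Lambda I}-\tr(MX),\qquad
P^-(X):=\inf_{\lambda I\leq M\leq\Lambda I}-\tr(MX).
\]

The flatness of a bounded function $u$ in a ball $B$ is measured by
\[
E(u,B):=\min_{\ell\ \text{affine}}\ \sup_B|u-\ell|.
\]
This quantity increases with $B$, is continuous under uniform convergence, and does not change when an affine function is added to $u$. We also write
\[
[g]_{C^{0,\alpha}(U)}:=\sup_{x,y\in U,\ x\neq y}\frac{|g(x)-g(y)|}{|x-y|^\alpha}.
\]
A \emph{test function} is a function of class $C^2$ near the point in question.

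\begin{definition}\label{def}
A function $u\in C(\Om)$ is a viscosity subsolution of \eqref{normpl} if, whenever $\phi$ is a test function and $u-\phi$ has a local maximum at $x\in\Om$, we have
\[
-\tr\big(A(\xi)D^2\phi(x)\big)\leq f(x)
\]
for some $\xi\neq0$, where $\xi=D\phi(x)$ if $D\phi(x)\neq0$. It is a viscosity solution if, in addition, $-u$ is a subsolution with source term $-f$.
\end{definition}

Optimizing over $\xi$ when $D\phi(x)=0$ gives the formulation with extreme eigenvalues in \cite[Definition 2.1]{APR}. Two facts follow directly from the definition. First, if $u$ solves \eqref{normpl} and $\kappa,r>0$, then $\kappa u(x_0+rx)$ is a solution with source term $\kappa r^2f(x_0+rx)$. Second, for every affine $\ell$, the function $w=u-\ell$ satisfies
\begin{equation}\label{pucci}
P^-(D^2w)\leq f\leq P^+(D^2w)
\end{equation}
in the viscosity sense.

We use three published results. The first is the Krylov--Safonov estimate for viscosity solutions.

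\begin{theorem}[{\cite[Proposition 4.10]{CC}}]\label{KS}
There are $\sigma\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, such that every bounded $w\in C(B_1)$ satisfying \eqref{pucci} in $B_1$, with $f\in C(B_1)\cap L^n(B_1)$, obeys
\[
[w]_{C^{0,\sigma}(B_{1/2})}\leq C\left(\norm{w}_{L^\infty(B_1)}+\norm{f}_{L^n(B_1)}\right).
\]
\end{theorem}

The second is the ABP maximum principle.

\begin{theorem}[{\cite[Proposition 2.12]{CCKS}}]\label{ABP}
Let $B$ be a ball of radius $r$, let $\gamma\geq0$, and let $z,f\in C(\ol B)$. If $P^-(D^2z)-\gamma|Dz|\leq f$ in $B$ in the viscosity sense, then
\[
\max_{\ol B}z\leq\max_{\partial B}z+C(n,\lambda,\Lambda,\gamma,r)\norm{f}_{L^n(B)}.
\]
\end{theorem}

The third is the theorem of Juutinen, Lindqvist and Manfredi. Their notion of viscosity solution imposes no condition at critical points of the test function.

\begin{theorem}[{\cite[Section 2]{JLM}}]\label{JLM}
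Let $h$ be continuous in a domain. Suppose that for every point $x$ and every test function $\phi$ with $D\phi(x)\neq0$, we have $\Delta^N_p\phi(x)\geq0$ if $h-\phi$ has a strict local maximum at $x$, and $\Delta^N_p\phi(x)\leq0$ if it has a strict local minimum at $x$. Then $h$ is $p$-harmonic, that is, a weak solution of $\operatorname{div}(|Dh|^{p-2}Dh)=0$.
\end{theorem}

\section{Improvement of flatness and iteration}\label{sec:flat}

In this section we fix $\alpha\in(0,\alpha_0)$ and show that $E(u,B_r)$ decays like $r^{1+\alpha}$. We start with a compactness lemma, whose proof is given at the end of the section. It asserts no bound for the $C^{1,\beta}$ norm of the limit.

\begin{lemma}\label{compact}
Let $u_j$ be viscosity solutions of $-\Delta^N_pu_j=f_j$ in $B_1$, where $\norm{f_j}_{L^n(B_1)}\to0$. Let $\ell_j$ be affine functions with $|u_j-\ell_j|\leq1$ in $B_1$. Then a subsequence of $w_j:=u_j-\ell_j$ converges uniformly in $B_{1/2}$ to a function $w$ which belongs to $C^{1,\beta}_{\loc}(B_{1/2})$ for every $\beta\in(0,\alpha_0)$.
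\end{lemma}

The next lemma is the key step. The radius $\rho$ may depend on $u$, but its lower bound $\delta$ does not.

\begin{lemma}\label{flatle}
There is $\delta=\delta(p,n,\alpha)\in(0,\frac12)$ with the following property. If $u$ is a viscosity solution of \eqref{normpl} in $B_1$ with $E(u,B_1)\leq1$ and $\norm{f}_{L^n(B_1)}\leq\delta$, then
\[
E(u,B_\rho)\leq\rho^{1+\alpha}\qquad\text{for some }\rho\in[\delta,\tfrac12].
\]
\end{lemma}

\begin{proof}
Otherwise, for every $j\geq3$ there is a solution $u_j$, with source term $f_j$, such that $E(u_j,B_1)\leq1$, $\norm{f_j}_{L^n(B_1)}\leq1/j$ and
\begin{equation}\label{contra}
E(u_j,B_\rho)>\rho^{1+\alpha}\qquad\text{for all }\rho\in[\tfrac1j,\tfrac12].
\end{equation}
Pass to a subsequence with $w_j\to w$ as in Lemma \ref{compact}, and take $\beta\in(\alpha,\alpha_0)$. Comparing $w$ with its tangent plane at the origin gives $E(w,B_\rho)=O(\rho^{1+\beta})$ as $\rho\to0$. Hence we can fix $\rho\in(0,\frac12)$, depending on $w$, with $E(w,B_\rho)<\rho^{1+\alpha}$. Since
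\[
E(u_j,B_\rho)=E(w_j,B_\rho)\to E(w,B_\rho),
\]
this contradicts \eqref{contra} for large $j$.
\end{proof}

The iteration now runs along a sequence of radii adapted to the solution.

\begin{lemma}\label{lemiter}
Let $\delta$ be as in Lemma \ref{flatle}. Let $u$ be a viscosity solution of \eqref{normpl} in $B_1$ such that $E(u,B_1)\leq1$ and $\norm{f}_{L^n(B_r)}\leq\delta r^\alpha$ for all $r\in(0,1]$. Then
\[
E(u,B_r)\leq(r/\delta)^{1+\alpha}\qquad\text{for all }r\in(0,1].
\]
\end{lemma}

\begin{proof}
We construct radii $r_k$ with $r_0=1$ and
\[
E(u,B_{r_k})\leq r_k^{1+\alpha},\qquad \delta r_k\leq r_{k+1}\leq r_k/2.
\]
Given $r_k$, the function $v(x)=r_k^{-1-\alpha}u(r_kx)$ satisfies $E(v,B_1)\leq1$. It is a solution with source term $g(x)=r_k^{1-\alpha}f(r_kx)$, and
\[
\norm{g}_{L^n(B_1)}=r_k^{-\alpha}\norm{f}_{L^n(B_{r_k})}\leq\delta.
\]
Lemma \ref{flatle} gives $\rho\in[\delta,\frac12]$ with $E(v,B_\rho)\leq\rho^{1+\alpha}$, and $r_{k+1}:=\rho r_k$ has the required properties.

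Every $r\in(0,1]$ lies in some interval $(r_{k+1},r_k]$, and then
\[
E(u,B_r)\leq E(u,B_{r_k})\leq r_k^{1+\alpha}\leq(r/\delta)^{1+\alpha}.\qedhere
\]
\end{proof}

It remains to prove the compactness lemma.

\begin{proof}[Proof of Lemma \ref{compact}]
\textbf{Step 1: convergence.} By \eqref{pucci}, Theorem \ref{KS} and the Arzel\`a--Ascoli theorem, a subsequence of $(w_j)$ converges uniformly in $B_{1/2}$ to a continuous function $w$. Put $b_j:=D\ell_j$ and $t_j:=1/(1+|b_j|)$. Along a further subsequence,
\[
t_j\to t\geq0,\qquad t_jb_j\to e\in\R^n,\qquad t+|e|=1.
\]

\noindent\textbf{Step 2: the limit equation.} Let $\phi$ be a test function such that $w-\phi$ has a strict local maximum at $x_0\in B_{1/2}$ and $\zeta:=tD\phi(x_0)+e\neq0$. We claim that
\begin{equation}\label{limit}
\tr\big(A(\zeta)D^2\phi(x_0)\big)\geq0.
\end{equation}
Suppose that this trace is negative. As $j\to\infty$, $x\to x_0$ and $\eta\to0$, we have
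\[
t_j\big(b_j+D\phi(x)+\eta\big)\to\zeta.
\]
Since $A$ is continuous at $\zeta$ and homogeneous of degree zero, there is a ball $B=B_r(x_0)\subset\subset B_{1/2}$ such that for all large $j$, all $x\in B$ and all $|\eta|\leq r$,
\begin{equation}\label{sign}
b_j+D\phi(x)+\eta\neq0,\qquad \tr\big(A(b_j+D\phi(x)+\eta)D^2\phi(x)\big)\leq0.
\end{equation}
Decreasing $r$, we may also assume that $\phi\in C^2(\ol B)$ and
\begin{equation}\label{strict}
(w-\phi)(x_0)>\max_{\partial B}\,(w-\phi).
\end{equation}
As $A$ is bounded, we can choose $\gamma>0$ with $\tr(A(\xi)D^2\phi(x))\leq\gamma r$ for all $x\in B$ and all $\xi\neq0$.

We show that for large $j$ the function $z_j:=w_j-\phi$ satisfies
\begin{equation}\label{drift}
P^-(D^2z_j)-\gamma|Dz_j|\leq f_j\qquad\text{in}\quad B
\end{equation}
in the viscosity sense. Let $\psi$ be a test function such that $z_j-\psi$ has a local maximum at $x\in B$. Definition \ref{def}, applied to $u_j$ and the test function $\ell_j+\phi+\psi$, gives $\xi\neq0$ with
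\[
P^-(D^2\psi(x))\leq-\tr\big(A(\xi)D^2\psi(x)\big)\leq f_j(x)+\tr\big(A(\xi)D^2\phi(x)\big).
\]
If $|D\psi(x)|\leq r$, then \eqref{sign} shows that $\xi=b_j+D\phi(x)+D\psi(x)$ and that the last trace is nonpositive. If $|D\psi(x)|>r$, that trace is at most $\gamma r\leq\gamma|D\psi(x)|$. This proves \eqref{drift}.

Theorem \ref{ABP} now yields
\[
z_j(x_0)\leq\max_{\partial B}z_j+C\norm{f_j}_{L^n(B)}
\]
with $C$ independent of $j$. Letting $j\to\infty$ contradicts \eqref{strict}, so \eqref{limit} holds. The same argument for $-u_j$ and $-\ell_j$ gives the opposite inequality at strict local minima.

\smallskip
\noindent\textbf{Step 3: regularity of the limit.} If $t>0$, then $A(\zeta)=A(D\phi(x_0)+e/t)$, and Step 2 says that $h(x):=w(x)+t^{-1}e\cdot x$ satisfies the hypothesis of Theorem \ref{JLM}. Thus $h$ is $p$-harmonic, and $w\in C^{1,\beta}_{\loc}(B_{1/2})$ for all $\beta\in(0,\alpha_0)$ by the definition of $\alpha_0$.

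If $t=0$, then $\zeta=e\neq0$ for every test function. Hence $w$ is a viscosity solution of the equation $\tr(A(e)D^2w)=0$, which has constant coefficients. The function $y\mapsto w(A(e)^{1/2}y)$ is then harmonic, for instance by Theorem \ref{JLM} with $p=2$. So $w$ is smooth.
\end{proof}

\section{Gradient estimates with nearly optimal exponent}\label{sec:grad}

We now apply Lemma \ref{lemiter} around every point of $\Om'$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove the theorem for bounded $u$, since the local regularity in general follows by passing to subdomains. Let $\delta$ be as in Lemma \ref{flatle} and set
\[
K:=\norm{u}_{L^\infty(\Om)}+2\delta^{-1}R^{2-n/q}\norm{f}_{L^q(\Om)}.
\]
If $K=0$ there is nothing to prove. Otherwise we replace $u$ by $u(Rx)/K$ and rescale $f$ and the domains accordingly. This reduces \eqref{mainest} to the case
\[
R=1,\qquad \norm{u}_{L^\infty(\Om)}\leq1,\qquad\norm{f}_{L^q(\Om)}\leq\delta/2.
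\]
Let $x\in\Om'$ and $0<r\leq1$. Then $E(u,B_1(x))\leq1$. Since $|B_r|\leq(2r)^n$ and $\alpha\leq1-n/q$, H\"older's inequality gives
\[
\norm{f}_{L^n(B_r(x))}\leq(2r)^{1-n/q}\norm{f}_{L^q(\Om)}\leq\delta r^\alpha.
\]
By Lemma \ref{lemiter},
\[
E(u,B_r(x))\leq\delta^{-1-\alpha}r^{1+\alpha}\qquad\text{for all }x\in\Om',\ 0<r\leq1.
\]
Lemma \ref{campanato}, with $M=\delta^{-1-\alpha}$, shows that $u$ is differentiable in $\Om'$ and
\[
\norm{Du}_{L^\infty(\Om')}+[Du]_{C^{0,\alpha}(\Om')}\leq C(p,n,\alpha).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:APR}
The results of \cite{APR} follow from these choices of parameters.
\begin{enumerate}
\item For \cite[Theorem 1.1]{APR}, take $q=\infty$, $\alpha=\alpha_0/2$ and $R=\dist(\Om',\partial\Om)$.
\item For \cite[Theorem 1.2]{APR}, where $\Om''\subset\subset\Om'\subset\subset\Om$, apply \eqref{mainest} on $\Om''$ with $\alpha=\min(\alpha_0/2,1-n/q)$ and $R=\dist(\Om'',\partial\Om')$.
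\item The statement of \cite[Theorem 1.3]{APR} uses the optimal exponent $\alpha_*$ in an a priori estimate for $p$-harmonic functions. Such an estimate implies regularity, so $\alpha_*\leq\alpha_0$. For any fixed $\tau\in(0,\alpha_*)$ we may therefore take $\alpha=\alpha_*-\tau$ if $q=\infty$, and $\alpha=\min(\alpha_*-\tau,1-n/q)$ if $q<\infty$.
\end{enumerate}
\end{remark}

\begin{remark}
Estimate \eqref{mainest} also holds with $u-\ell$ in place of $u$, for any affine $\ell$ and with the same constant. Indeed, use $\norm{u-\ell}_{L^\infty(\Om)}$ in the definition of $K$, and apply Lemma \ref{lemiter} to $u$ and Lemma \ref{campanato} to $u-\ell$. For $f=0$ this is the estimate uniform in the slope of \cite[Lemma 3.2]{APR}, which is thus a consequence of the present argument.
\end{remark}

\appendix

\section{Affine approximation and H\"older gradients}\label{app}

The following lemma is a form of Campanato's classical criterion. We include the usual proof.

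\begin{lemma}\label{campanato}
Let $0<\alpha<1$, and let $\Om'\subset\Om$ be open with $\dist(\Om',\partial\Om)\geq1$. Suppose that $u\in C(\Om)$ satisfies $|u|\leq M$ and $E(u,B_r(x))\leq Mr^{1+\alpha}$ for all $x\in\Om'$ and $0<r\leq1$. Then $u$ is differentiable in $\Om'$ and
\[
\norm{Du}_{L^\infty(\Om')}+[Du]_{C^{0,\alpha}(\Om')}\leq C(\alpha)M.
\]
\end{lemma}

\begin{proof}
We use repeatedly that $r|D\ell|\leq\sup_{B_r(x)}|\ell|$ for affine $\ell$. Fix $x\in\Om'$, put $s_k=2^{-k}$, and let $\ell_k$ realize $E(u,B_{s_k}(x))$. Comparing $\ell_k$ and $\ell_{k+1}$ in $B_{s_{k+1}}(x)$ gives $|D\ell_{k+1}-D\ell_k|\leq4Ms_k^\alpha$. Hence $D\ell_k$ converges to a vector $b$, and $|D\ell_k-b|\leq CMs_k^\alpha$. Also $|\ell_k(x)-u(x)|\leq Ms_k^{1+\alpha}$. The function $T_x(y):=u(x)+b\cdot(y-x)$ therefore satisfies $|u-T_x|\leq CMs_k^{1+\alpha}$ in $B_{s_k}(x)$ for every $k$, and so
\[
|u(y)-T_x(y)|\leq CM|y-x|^{1+\alpha}\qquad\text{for }y\in B_1(x).
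\]
It follows that $Du(x)=b$ and $|Du(x)|\leq\sup_{B_1(x)}|T_x|\leq CM$.

Now let $x,y\in\Om'$ and $s=|x-y|>0$. If $s\leq\frac12$, then $B_s(y)\subset B_{2s}(x)\subset B_1(x)$, and
\[
s|Du(x)-Du(y)|\leq\sup_{B_s(y)}|T_x-T_y|\leq CMs^{1+\alpha}.
\]
If $s>\frac12$, the bound on $|Du|$ gives $|Du(x)-Du(y)|\leq CMs^\alpha$.
\end{proof}

\end{document}
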